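\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tA}{\tilde A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bn}{\overline\nabla}

\begin{document}

\title[Smooth limits of HSL submanifolds]{Smooth limits and curvature quantization for Hamiltonian stationary Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that closed Hamiltonian stationary Lagrangian immersions of dimension $n\ge3$ in a compact symplectic manifold, with bounded volume and total extrinsic curvature, subconverge away from finitely many points to a smooth closed immersion. The curvature lost in the limit is exactly that of finitely many smooth bubbles, and only finitely many diffeomorphism types occur. It suffices to bound the second fundamental form in a Lorentz space $L^{n,q}$, $q<\infty$. For $n=2$ we compute the curvature lost in necks and show that it can be positive. In $\mathbb{CP}^n$ a bound on the total curvature implies the volume bound. These results strengthen a compactness theorem of Chen and Ma.
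\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega,h,J)$ is a closed symplectic manifold of dimension $2n\ge4$, with a compatible almost complex structure $J$ and metric $h=\omega(\cdot,J\cdot)$. Following Oh \cite{Oh}, one calls a Lagrangian immersion Hamiltonian stationary (HSL) when Hamiltonian deformations preserve its volume to first order. Minimal Lagrangians and products of circles in $\C^n$ have this property, and by Joyce, Lee and Schoen \cite{JLS} every $M$ contains closed examples.

Consider closed connected HSL immersions with bounded volume and bounded total curvature $\int|A|^n$, where $A$ is the second fundamental form. Chen and Warren \cite{CW2} in $\C^n$, and Chen and Ma \cite[Theorem 1.1]{CM2} in a general $M$, proved that a sequence of these subconverges either to a point, or smoothly outside a finite set $S$. At the points of $S$ their limit is only known to be a Hamiltonian stationary varifold, and the curvature concentrating there is not accounted for. For $n=2$ and $M$ K\"ahler, Chen and Ma \cite{CM1} obtained bubble tree convergence to branched immersions.

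More recently, Ding \cite{D} proved varifold compactness, without curvature bounds, for Lagrangian currents with bounded single-valued harmonic phase in Ricci-flat K\"ahler manifolds. Bhattacharya, Orriols and Skorobogatova \cite{BOS} showed that Lipschitz HSL graphs are smooth outside a set of dimension at most $n-5$, and found such a graph with an isolated singularity. The sequences above need not have single-valued phases and need not be graphical near $S$.

For $n\le q<\infty$ we use the Lorentz quasi-norm
\[
\|A\|_{L^{n,q}}^q=\sum_{i\in\mathbb Z}\big(2^{in}\Vol\{|A|>2^i\}\big)^{q/n}.
\]
It is equivalent to $\|A\|_{L^n}$ for $q=n$ and becomes weaker as $q$ grows. We fix an isometric embedding $M\subset\R^K$, so that immersions can be translated and dilated. We prove the following.

\begin{thm}\label{main}
Let $n\ge3$ and $n\le q<\infty$. Let $\iota_k:N_k\to M$ be HSL immersions of closed connected manifolds with
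\begin{equation}\label{bounds}
\Vol(N_k)\le C_V,\qquad \|A_k\|_{L^{n,q}}\le C_A .
\end{equation}
Then $\|A_k\|_{L^n}\le C(M,q,C_V,C_A)$, and along a subsequence the following hold.
\begin{itemize}
\item[(i)] There are a closed manifold $N$, a smooth HSL immersion $\iota:N\to M$ and a finite set $S\subset M$ such that $\iota_k\to\iota$ smoothly over $M\setminus S$ and $\Vol(N_k)\to\Vol(N)$. If $N=\emptyset$, the images converge to a point. Otherwise they converge in Hausdorff distance to the connected set $\iota(N)$.
\item[(ii)] There are finitely many sequences $p_k^I\in M$, $\rho_k^I\to0$, and smooth proper HSL immersions $\iota^I:N^I\to\C^n$, such that $(\iota_k-p_k^I)/\rho_k^I\to\iota^I$ smoothly away from a finite set and
\begin{equation}\label{identity}
\lim_{k\to\infty}\int_{N_k}|A_k|^n=\int_N|A|^n+\sum_I\int_{N^I}|A^I|^n .
\end{equation}
For $I\ne I'$ one has $\rho_k^I/\rho_k^{I'}+\rho_k^{I'}/\rho_k^I+|p_k^I-p_k^{I'}|/\rho_k^I\to\infty$.
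\item[(iii)] The regions between consecutive scales consist of discs and of necks $S^{n-1}\times[0,1]$, and the tangent plane is asymptotically constant along each neck, in the sense of \eqref{norot}.
\item[(iv)] All $N_k$ are diffeomorphic. Hence \eqref{bounds} allows only finitely many diffeomorphism types.
\end{itemize}
\end{thm}

The manifolds $N$ and $N^I$ may be disconnected, and $N^I$ may have flat components. For $q=n$ the hypotheses are those of \cite{CM2}, and (i) says that the varifold found there is induced by a smooth immersion. Behind (i) is a removable singularity theorem (Theorem \ref{removable}), which fails for $A\in L^{n,\infty}$ because of the special Lagrangian cones of \cite{HL}.

The identity \eqref{identity} is false for surfaces, and the error can be computed. A neck $D_k$ joining the radii $a_k\ll b_k$ has a number of sheets $m_D$ and a flux $c(D_k)=\int *\alpha$, where the mean curvature form $\alpha$ is integrated over a cross-section.

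\begin{thm}\label{surfaces}
Let $n=2$ and assume \eqref{bounds} with $q=2$. Then (i), (ii) and (iv) hold, with $\iota$ and $\iota^I$ smooth branched HSL immersions and with \eqref{identity} replaced by
\begin{equation}\label{identity2}
\lim_{k\to\infty}\int_{N_k}|A_k|^2=\int_N|A|^2+\sum_I\int_{N^I}|A^I|^2
+\sum_{\text{\rm necks }D}\ \lim_{k\to\infty}\frac{c(D_k)^2}{2\pi m_D}\log\frac{b_k}{a_k}.
\end{equation}
There is a sequence of HSL tori in $\mathbb{CP}^2$ for which the last sum is positive.
\end{thm}

Finally, in many ambient spaces the volume hypothesis of \cite{CM2} is redundant.

\begin{thm}\label{volume}
Suppose that every complete connected totally geodesic Lagrangian immersion into $M$ has compact domain. Then every closed connected HSL immersion with $\|A\|_{L^n}\le C_A$ has volume at most $C(M,C_A)$.
\end{thm}

By the Bonnet--Myers theorem this covers $\mathbb{CP}^n$ with any compatible metric of positive sectional curvature. Coverings of a flat Lagrangian subtorus of a flat torus show that some condition on $M$ is necessary.

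The estimates of \cite{CM2} come from a fourth order equation for a local potential. We use instead a first order system for $A$, formed by the Codazzi equation and $d^*\alpha=0$. It is overdetermined elliptic and linear in $A$, so it survives division by a small number. A blow-up argument then gives power decay of $A$ on annuli (Theorem \ref{decay}), from which Theorems \ref{main} and \ref{surfaces} follow.

Several of the ideas have precedents. For minimal submanifolds, finite total curvature was studied by Anderson \cite{A}. Finiteness of topological types was proved by Chodosh, Ketover and Maximo \cite{CKM} for hypersurfaces, and by Ding and Zhang \cite{DZ} in Euclidean space in any codimension, together with a removable singularity theorem. Buzano and Sharp \cite{BS} proved quantization of total curvature for hypersurfaces. Our use of point selection and of Morse theory on annuli follows this tradition, and blowing up at the maximum of a weighted norm is a standard device in gluing theory. Formula \eqref{identity2} is analogous to the residue formulas for Willmore surfaces in \cite{LR,LYZ}. Theorem \ref{volume} is analogous to the area bound of Bangert and Kuwert \cite{BK} for surfaces in manifolds without totally geodesic surfaces.

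Section \ref{background} fixes conventions and bounds volume ratios. Section \ref{estimates} contains the first order system and the interior estimates, and section \ref{local} the analysis on annuli. The three theorems are proved in sections \ref{pfmain}, \ref{pfsurfaces} and \ref{pfvolume}.

We write $B_s(p)$ for open balls in $\R^K$ and $\cB_s(y)$ for intrinsic balls in the domain of an immersion. Volumes and integrals are taken on the domain, so they count multiplicity. The letter $C$ denotes constants that may change from line to line.

\section{Background}\label{background}

\subsection{Hamiltonian stationary Lagrangian immersions}
After scaling, $M$ has diameter less than $1$ in $\R^K$. For an immersion $\iota:N\to M$ with induced metric $g$, let $A$ and $\tA$ be the second fundamental forms in $M$ and in $\R^K$. There is $C_0=C_0(M)\ge1$ with
\begin{equation}\label{compare}
|A|^2\le|\tA|^2\le|A|^2+C_0^2 .
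\end{equation}
In particular \eqref{bounds} also bounds $\|\tA_k\|_{L^{n,q}}$. Let $P(y)$ be the orthogonal projection of $\R^K$ onto the tangent space at $y$. Then $dP(X)Y=\tA(X,Y)$ for tangent $X,Y$, and $|dP|\le2|\tA|$.

If $\iota$ is Lagrangian with mean curvature vector $H=\operatorname{tr}A$, put $\alpha(X)=h(H,JX)$. Then $\iota$ is HSL exactly when $d^*\alpha=0$; see \cite[Section 2]{CM2}. For $n=2$, a \emph{branched} HSL immersion is a smooth map $F$ which is an HSL immersion outside a finite set, and which near each exceptional point is conformal in a suitable coordinate $\zeta$, with $|DF|$ comparable to $|\zeta|^{m-1}$ for some $m\in\mathbb N$.

We use the following local theorem of Bhattacharya, Chen and Warren \cite{BCW}, proved for $\C^n$ in \cite{CW1}.

\begin{thm}\label{C1}
A $C^1$ Lagrangian submanifold of $M$ or $\C^n$ whose volume is critical under compactly supported Hamiltonian variations is smooth.
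\end{thm}

\subsection{Convergence of immersed submanifolds}
Immersions $\iota_k:N_k\to\R^K$ \emph{converge} to $\iota:N\to\R^K$ if there are open sets $W_k$ exhausting $N$ and embeddings $\phi_k:W_k\to N_k$ with $\iota_k\circ\phi_k\to\iota$ in $C^\infty_{loc}$. Let $U\subset\R^K$ be open. Suppose that for each compact $Z\subset U$ and large $k$, the set $\iota_k^{-1}(Z)$ is compact and $|\nabla^j\tA_k|\le C(j,Z)$ on it for all $j\ge0$. We use two standard compactness statements.

\begin{itemize}
\item[(P)] If $\iota_k(y_k)$ converges in $U$, a subsequence converges to an immersion $\iota:N\to U$ of a connected manifold, with $\phi_k(y)=y_k$ for some $y\in N$. Complete metrics on $U$ pull back to complete metrics on $N$.
\item[(G)] If $\Vol(\iota_k^{-1}(Z))\le C(Z)$ for all $Z$, a subsequence converges to a proper immersion $\iota:N\to U$, possibly with $N=\emptyset$. Moreover $\iota_k^{-1}(Z)\subset\phi_k(\iota^{-1}(Z'))$ for large $k$ whenever $Z'\subset U$ is a compact neighborhood of $Z$.
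\end{itemize}
Statement (P) is the pointed Cheeger--Gromov theorem for the pull-backs of a complete metric on $U$, followed by the Arzel\`a--Ascoli theorem for the maps. For (G) see \cite[Theorem 1.3 and Corollary 7.13]{B}. In the situation of (G) we say that $\iota_k\to\iota$ \emph{smoothly over $U$}.

If $p_k\to p$ in $M$ and $\rho_k\to0$, then $(M-p_k)/\rho_k$ converges, together with $J$, to $T_pM\cong\C^n$. Limits of the correspondingly rescaled HSL immersions are therefore HSL in $\C^n$.

\subsection{Volume ratios}
The volume of a ball of radius $s$ is bounded in \cite{CW2,CM2} by $Cs^n(1+|\log s|)^n$. We remove the logarithm by averaging a Morse inequality, in the spirit of Chern and Lashof \cite{CL}. No equation is needed here. For a related bound under Sobolev hypotheses on $\tA$, see \cite[Proposition 3.7]{MR}.

\begin{prop}\label{ratio}
Let $\iota:N\to\R^K$ be an immersion of a closed $n$-manifold, let $0<s\le R$, and let $D\subset\iota^{-1}(B_R(p))$ be open and connected. Then
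\[
\Vol\big(D\cap\iota^{-1}(B_s(p))\big)\le C(K)\,s^n\Big(1+\int_{Y}|\tA|^n\Big),\qquad Y=\{48R|\tA|\ge1\}.
\]
\end{prop}

\begin{proof}
Take $p=0$. Choose independently and uniformly at random a symmetric matrix $G$ with eigenvalues in $[\frac12,\frac32]$ and a vector $\xi\in B_{3s}(0)$. Put $f=\frac12\langle G\iota,\iota\rangle-\langle\xi,\iota\rangle$. A point $y$ is critical for $f$ when $v=G\iota(y)-\xi$ is normal, and the Hessian there is $G|_{T_yN}+\langle v,\tA\rangle$. Its determinant is, up to sign, the Jacobian of the map $(y,v)\mapsto G\iota(y)-v$ on the normal bundle. So $f$ is almost surely a Morse function, and we can count its critical points by the area formula.

Let $\nu_0$ be the number of local minima in $D$, and $\nu_1$ the number of critical points of positive index in $Y$. We have $f<4R^2$ on $D$, and $|\iota|\le14R$ on $\{f\le5R^2\}$. At a critical point of positive index, $|v||\tA|\ge\frac12$. If also $f\le5R^2$ there, then $|v|\le24R$, so the point lies in $Y$. Take a regular value in $[4R^2,5R^2]$ and the component of its sublevel set that contains $D$. Being connected, this component has at most one more minimum than critical points of index one. Hence $\nu_0\le1+\nu_1$.

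Let $D'\subset D$ be the set where $|\iota|<s$ and $4s|\tA|\le1$. At its points each normal $v$ with $|v|<s$ corresponds to some $\xi\in B_{3s}(0)$ and gives a Hessian at least $\frac14g$. Thus
\[
\mathbb E\,\nu_0\ge C^{-1}s^{-n}\Vol(D').
\]

For a unit vector $e$, the random vector $Ge$ is bounded and has density at most $C(K)$. So the event $|PG\iota(y)|\le3s$, which is necessary for $y$ to be critical, has probability at most $Cs^n(s+|\iota(y)|)^{-n}$. Given $G$ and $y$, the admissible $v$ have $(K-n)$-dimensional measure at most $Cs^{K-n}$, and satisfy $|v|\le3(s+|\iota(y)|)$. When the index is positive, the Jacobian is at most $(4|v||\tA|)^n$. Multiplying these bounds and dividing by the volume of $B_{3s}$ gives
\[
\mathbb E\,\nu_1\le C\int_Y|\tA|^n .
\]
This bounds $\Vol(D')$. Finally, the set $\{4s|\tA|>1\}\subset Y$ has volume at most $(4s)^n\int_Y|\tA|^n$.
\end{proof}

\section{Estimates for the second fundamental form}\label{estimates}

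In this section and the next, $\iota:N\to M$ is HSL and $N$ need not be compact. The local statements also hold, with the same proofs, when $M$ is replaced by a linear subspace $\C^n\subset\R^K$.

Let $\sigma$ be the symmetrization of the tensor $\hat A(X,Y,Z)=h(A(X,Y),JZ)$. For a symmetric $3$-tensor $\tau$ define, in an orthonormal frame $(e_i)$,
\[
\cD\tau=\Big(\nabla_i\tau_{jkl}-\nabla_j\tau_{ikl},\ \sum_{i,j}\nabla_i\tau_{ijj}\Big).
\]

\begin{lem}\label{system}
There are tensors $Q_0,Q_1,Q_2$, given by fixed smooth functions of the point of $M$ and the tangent plane, such that
\begin{equation}\label{sys}
\cD\sigma=Q_0+Q_1\sigma,\qquad \tA(X,Y)=\sum_l\sigma(X,Y,e_l)Je_l+Q_2(X,Y).
\end{equation}
After dilation by $1/t$, their norms are at most $Ct^2$, $Ct$ and $Ct$ respectively.
\end{lem}

\begin{proof}
Differentiating $\omega(Y,Z)=0$ gives
\begin{equation}\label{asym}
\hat A(X,Y,Z)-\hat A(X,Z,Y)=(\bn_X\omega)(Y,Z).
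\end{equation}
Since $\hat A$ is symmetric in its first two arguments, $\hat A-\sigma$ is the restriction of a tensor on $M$. This proves the second identity, and shows that $\nabla(\hat A-\sigma)$ is affine in $A$. Next,
\[
(\nabla_W\hat A)(X,Y,Z)=h\big((\nabla^\perp_WA)(X,Y),JZ\big)+h\big(A(X,Y),(\bn_WJ)Z\big).
\]
By the Codazzi equation, the part antisymmetric in $W,X$ is an ambient curvature term plus a term linear in $A$. Finally $\sum(\nabla_i\hat A)(e_j,e_j,e_i)=-d^*\alpha=0$. This gives the first identity. The last assertion follows by scaling.
\end{proof}

The symbol of $\cD$ is injective. Indeed, at the covector $e_1$, vanishing of the first component forces $\tau_{jkl}=0$ for $j\ne1$, and vanishing of the second then gives $\tau_{111}=0$. So the Euclidean operator $\cD_0$ satisfies the Calder\'on--Zygmund inequality $\|D\tau\|_{L^{2n}}\le C\|\cD_0\tau\|_{L^{2n}}$ for compactly supported $\tau$. Let $g$ be sufficiently $C^1$-close to the Euclidean metric on a ball $B\subset\R^n$, and let $B'\Subset B$. Cutting off, absorbing the error and differentiating, we get
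\begin{equation}\label{elliptic}
\|\tau\|_{W^{j+1,2n}(B')}\le C\big(\|\cD\tau\|_{W^{j,2n}(B)}+\|\tau\|_{W^{j,2n}(B)}\big),\qquad j\ge0,
\end{equation}
with $C$ depending on $j$, $B'$, $B$ and $\|g\|_{W^{j+1,2n}(B)}$.

The next lemma is an intrinsic form of the estimates in \cite[Section 4]{CM2}.

\begin{lem}\label{interior}
Let $t\le1$ and suppose that $\cB_t(y)$ has compact closure in $N$.
\begin{itemize}
\item[(a)] If $t|\tA|\le1$ on $\cB_t(y)$, then $|\nabla^j\tA|(y)\le C_jt^{-1-j}$ for all $j$.
\item[(b)] For $\epsilon\in(0,1]$ there is $\eta=\eta(\epsilon,M)>0$ with the following property. If $t|\tA|(y)\ge\epsilon$, then for some $\Lambda\ge|\tA|(y)$,
\[
\Lambda^n\Vol\big(\cB_t(y)\cap\{|\tA|\ge\Lambda/2\}\big)\ge\eta .
\]
If moreover $|\tA|(y)\ge4C_0$, then $|A|\ge\Lambda/4$ on this set, so $\int_{\cB_t(y)}|A|^n\ge4^{-n}\eta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Dilate by a large fixed multiple of $1/t$. A neighborhood of $y$ becomes the graph of a map $f$ over the unit ball of the tangent plane, with $\|f\|_{C^2}$ small. By \eqref{sys}, $D^2f$ is affine in $\sigma$, with coefficients uniformly smooth in $(x,f,Df)$. Suppose $\sigma$ and $D^2f$ are bounded in $W^{j,2n}$, as they are for $j=0$. Then \eqref{sys} and \eqref{elliptic} bound $\sigma$, hence $D^2f$, in $W^{j+1,2n}$ on a smaller ball. Induction and Sobolev embedding give (a).

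(b) Let $y'$ maximize $(t-d(y,\cdot))|\tA|$ on $\cB_t(y)$, and put $\Lambda=|\tA|(y')\ge|\tA|(y)$. Then $t-d(y,y')\ge\epsilon/\Lambda$, and $|\tA|\le2\Lambda$ on $\cB_{\epsilon/2\Lambda}(y')$. By (a), $|\nabla\tA|\le C\Lambda^2/\epsilon^2$ on $\cB_{\epsilon/4\Lambda}(y')$. So $|\tA|\ge\Lambda/2$ on a graphical ball about $y'$ of radius $\epsilon^2/(C\Lambda)$. The last assertion follows from \eqref{compare}.
\end{proof}

\begin{prop}\label{points}
Let $N$ be closed and satisfy \eqref{bounds}, and let $\epsilon\in(0,1]$. There is a nonempty set $X\subset M$ of at most $C(\epsilon,M,q,C_V,C_A)$ points such that $|\tA|\dist(\iota,X)\le\epsilon$ on $N$.
\end{prop}

\begin{proof}
Let $y_1$ maximize $|\tA|$. Given $y_1,\dots,y_{j-1}$ with images $x_1,\dots,x_{j-1}$, let $y_j$ maximize $|\tA|$ on the compact set where $|\tA|\dist(\iota,\{x_1,\dots,x_{j-1}\})\ge\epsilon$. Stop when this set is empty. The radii $t_j=\epsilon/(2|\tA|(y_j))$ are nondecreasing, and $|x_i-x_j|\ge2t_j$ for $i<j$. So the balls $\cB_{t_j}(y_j)$ are disjoint, and $t_j\le1$ for $j\ge2$.

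For each $j\ge2$ take $\Lambda_j$ from Lemma \ref{interior}(b), with $\eta=\eta(\epsilon/2,M)$. Let $\ell_i$ be the number of $j$ with $2^i<\Lambda_j/2\le2^{i+1}$. Then $2^{in}\Vol\{|\tA|>2^i\}\ge4^{-n}\eta\,\ell_i$. Hence
\[
\sum_i\ell_i\le\sum_i\ell_i^{q/n}\le(4^n/\eta)^{q/n}\|\tA\|^q_{L^{n,q}},
\]
which bounds the number of steps.
\end{proof}

\section{Local calculations on annuli}\label{local}

\subsection{Caps and necks}
Fix $p\in M$ and write $z=\iota-p$ and $r=|z|$.

\begin{dfn}
Let $0\le a<b\le1$ and $0<\epsilon\le\frac14$. The set $N_{a,b}=\{a\le r\le b,\ r>0\}$ is an \emph{$\epsilon$-annulus} if $r:N_{a,b}\to[a,b]\setminus\{0\}$ is proper, $b$ and (if positive) $a$ are regular values of $r$, and $r|\tA|\le\epsilon$ on $N_{a,b}$.
\end{dfn}

For a component $D$ of $N_{a,b}$, put $\Sigma_s=D\cap\{r=s\}$ and $\kappa(s)=\max_{\Sigma_s}|\tA|$.

\begin{lem}\label{structure}
An $\epsilon$-annulus has finitely many components. Each is either a \emph{cap}, that is, a closed disc containing exactly one critical point of $r$, or a \emph{neck} $\Sigma_b\times([a,b]\setminus\{0\})$ containing none. Each $\Sigma_s$ is connected. For $s>\inf_Dr$, the flow of $V=\nabla r/|\nabla r|^2$ gives a diffeomorphism $\Sigma_b\to\Sigma_s$ with Lipschitz constant at most
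\begin{equation}\label{lip}
\frac sb\exp\int_s^b\kappa(t)\,dt\le1 .
\end{equation}
On a neck, $|z^\perp|\le a+\epsilon r$. In particular $|\nabla r|\ge\frac12$ where $r\ge4a$.
\end{lem}

\begin{proof}
We have $\nabla^2(r^2/2)=g+\langle z,\tA\rangle\ge\frac34g$, so all critical points of $r$ are nondegenerate minima. For $a>0$, Morse theory gives the description of the components. For $a=0$, apply this to $N_{a',b}$ with small regular $a'$, and note that the number of critical points is at most the number of components of $\{r=b\}$.

Let $X$ be tangent to the level sets and transported by the flow. Then
\[
\frac{d}{ds}\log|X|=\frac{\nabla^2r(X,X)}{|\nabla r|^2|X|^2}\ge\frac1s-\kappa(s)>0,
\]
which gives \eqref{lip}. Also $V=rz^\top/|z^\top|^2$, so $|\nabla_V^\perp z^\perp|=|\tA(V,z^\top)|\le\epsilon$. Integrate this from the inner end of a neck, using $|z^\perp|\le r$ there.
\end{proof}

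If $n=2$, the \emph{flux} of $D$ is
\[
c(D)=\int_{\Sigma_s}\alpha(\nabla r/|\nabla r|).
\]
Since $d^*\alpha=0$, it is independent of $s$ and vanishes on caps. It is invariant under dilation. In dimension two we assume that, for some $\Theta\ge\pi$,
\begin{equation}\label{area}
\Vol(D\cap\{r\le s\})\le\Theta s^2\quad\text{for all }s,
\end{equation}
and we set $\gamma=\pi/(2\Theta)$. If $[s,2s]\subset[a,b]$, the coarea formula gives $s|c(D)|\le\int_{D\cap\{s\le r\le2s\}}|\alpha|$. Using the Cauchy--Schwarz inequality and summing over dyadic intervals,
\begin{equation}\label{flux}
c(D)^2\,\lfloor\log_2(b/a)\rfloor\le8\Theta\int_D|A|^2 .
\end{equation}
In particular $c(D)=0$ if $a=0$ and $A\in L^2$.

If $n\ge3$ we make no assumption on volume, and we set $\gamma=\frac12$ and $c(D)=0$.

\subsection{Curvature decay}
We begin with a Liouville theorem for the Euclidean operator.

\begin{lem}\label{liouville}
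Let $\tau$ be a symmetric $3$-tensor with $\cD_0\tau=0$, and let $\beta=\sum\tau_{ijj}\,dx^i$.
\begin{itemize}
\item[(a)] If $\tau$ is defined on $\R^n$ and tends to $0$ at infinity, then $\tau=0$.
\item[(b)] If $n\ge3$, $\tau$ is defined on $\R^n\setminus\{0\}$ and $|x||\tau|\le C(|x|^{1/2}+|x|^{-1/2})$, then $\tau=0$.
\item[(c)] Let $\tau$ be defined on the connected $m$-fold cover of $\R^2\setminus\{0\}$, with $|x||\tau|\le C(|x|^\gamma+|x|^{-\gamma})$ and $\gamma<1/m$. Suppose $\oint_{|x|=1}\sum_i\tau_{ijl}\,dx^i=0$ for all $j,l$. Then $|x||\tau|=|c|/(2\pi m)$ everywhere, where $c=\oint_{|x|=1}*\beta$.
\end{itemize}
\end{lem}

\begin{proof}
The equation says that $\partial_i\tau_{jkl}$ is totally symmetric and that $\beta$ is coclosed. Then $\beta$ is also closed, so $\Delta\beta_l=0$, and $\Delta\tau_{jkl}=\partial_j\partial_k\beta_l$. In particular distributional solutions are smooth. In (a), the maximum principle gives first $\beta=0$ and then $\tau=0$.

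In (b), cutting off at radius $t$ produces an error with $L^1$ norm $O(t^{n-5/2})$. So the equation holds across the origin, and (a) applies.

For (c), let $\tau_0=D^3(|x|^2\log|x|)$. It solves the equation and has zero periods. Its trace is $4\,d\log|x|$, with flux $8\pi m$. In the polar frame its nonzero components are $(\tau_0)_{111}=(\tau_0)_{122}=2/|x|$ and their permutations, so $|\tau_0|=4/|x|$. After subtracting $c\,\tau_0/(8\pi m)$, it remains to show that $c=0$ implies $\tau=0$.

Let $\vartheta$ be a closed and coclosed one form with the growth of $\tau$, and let $\zeta=x_1+ix_2$. Then $\zeta(\vartheta_1-i\vartheta_2)$ is a Laurent series in $\zeta^{1/m}$, and it is constant because $\gamma<1/m$. So $\vartheta=0$ as soon as $\oint\vartheta=\oint*\vartheta=0$. This applies to $\beta$, so $\tau$ is trace free. Then $\vartheta=\sum\tau_{i11}dx^i$ has $*\vartheta=-\sum\tau_{i12}dx^i$, and both forms are closed with zero period. Hence $\vartheta=0$ and $\tau=0$.
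\end{proof}

\begin{lem}\label{blowup}
Let $D_k$ be components of $\frac14$-annuli of HSL immersions, with centers $p_k$ and radii $a_k<b_k$. If $n=2$, assume \eqref{area} with a fixed $\Theta$. Let $y_k\in D_k$, $s_k=r(y_k)$ and $\mu_k>0$. Suppose that $a_k/s_k$, $s_k/b_k$, $\mu_k$ and $s_k/\mu_k$ tend to $0$, and that
\begin{equation}\label{growth}
r|\tA_k|\le C\mu_k\big((r/s_k)^\gamma+(s_k/r)^\gamma\big)\quad\text{on }D_k .
\end{equation}
Then one of the following holds along a subsequence.
\begin{itemize}
\item[(a)] $s_k|\tA_k|(y_k)=o(\mu_k)$, and either $n\ge3$ or the $D_k$ are caps.
\item[(b)] $n=2$, $|\nabla r|(y_k)\to1$, and for some integer $1\le m\le\Theta/\pi$,
\[
\frac{\Length(\Sigma_{s_k})}{s_k}\to2\pi m,\qquad s_k|\tA_k|(y_k)=\frac{|c(D_k)|}{2\pi m}+o(\mu_k).
\]
\end{itemize}
\end{lem}

\begin{proof}
Translate $p_k$ to $0$ and dilate by $1/s_k$. By Lemma \ref{interior}(a) we may apply (P) to the interior of $D_k$, with $U=\R^K\setminus\{0\}$ and base point $y_k$. By \eqref{growth} the limit is totally geodesic. By the completeness in (P), it is a covering of $\Pi\setminus\{0\}$ for an affine $n$-plane $\Pi$, which is Lagrangian in the limiting tangent space of $M$.

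Let $\sigma_k$ belong to the dilated immersion, and put $\tau_k=\sigma_k/\mu_k$. By Lemma \ref{system} and \eqref{growth}, the $\tau_k$ are locally bounded, and
\[
|\cD\tau_k|\le C(s_k^2/\mu_k+s_k|\tau_k|)\to0
\]
locally uniformly. By \eqref{elliptic} with $j=0$, a subsequence converges locally uniformly to a solution of $\cD_0\tau=0$ with $|x||\tau|\le C(|x|^\gamma+|x|^{-\gamma})$. Since $s_k/\mu_k\to0$, \eqref{sys} shows that the dilated $\tA_k/\mu_k$ converge to $\sum\tau(\cdot,\cdot,e_l)Je_l$.

If $0\notin\Pi$, the covering is trivial and $\tau=0$ by Lemma \ref{liouville}(a). In this case $r$ has a nondegenerate minimum on $\Pi$, so $D_k$ is a cap for large $k$. If $0\in\Pi$ and $n\ge3$, the covering is again trivial and $\tau=0$ by Lemma \ref{liouville}(b). Both cases give (a).

If $0\in\Pi$ and $n=2$, then \eqref{area} shows that the covering has degree $m\le\Theta/\pi$, so $\gamma<1/m$. The dilated curves $\Sigma_{s_k}$ are connected, so they converge to the $m$-fold unit circle. Since $P$ is single valued, $\oint_{\Sigma_{s_k}}dP=0$. Dividing by $\mu_k$ and passing to the limit gives $\oint\sum_i\tau_{ijl}dx^i=0$. In the same way $c(D_k)/\mu_k\to\oint*\beta$. Now Lemma \ref{liouville}(c) gives (b).
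\end{proof}

\begin{thm}\label{decay}
There are $\epsilon_0\in(0,\frac14]$ and $C$, depending only on $M$, and on $\Theta$ if $n=2$, such that on each component $D$ of an $\epsilon_0$-annulus
\[
r|\tA|\le C\big(w(r)+|c(D)|\big),\qquad w(r)=(a/r)^\gamma+(r/b)^\gamma .
\]
\end{thm}

\begin{proof}
The case $a=0$ follows from the case $a>0$ by letting the inner radius tend to zero. If the latter fails, there are components $D_k$ of $\frac1k$-annuli for which the finite numbers
\[
L_k=\max_{D_k}\frac{r|\tA_k|}{w_k(r)+|c(D_k)|}
\]
tend to infinity. Let the maximum be attained at $y_k$, and put $s_k=r(y_k)$ and $\mu_k=s_k|\tA_k|(y_k)\le1/k$. Then $w_k(s_k)+|c(D_k)|=\mu_k/L_k=o(\mu_k)$. Since $w_k(s_k)\ge s_k$, the four limits required in Lemma \ref{blowup} hold. Maximality gives \eqref{growth}. Either alternative of that lemma now yields $\mu_k=o(\mu_k)$, a contradiction.
\end{proof}

\begin{cor}\label{oscillation}
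Let $D$ be as in Theorem \ref{decay}, with $c(D)=0$. Then the flow map $\Sigma_b\to\Sigma_s$ is $Cs/b$-Lipschitz. If $D$ is a neck and $4a\le s_1<s_2\le b$, then
\[
\osc_{D\cap\{s_1\le r\le s_2\}}P\le C\Big(1+\frac{\diam\Sigma_b}{b}\Big)\big((a/s_1)^\gamma+(s_2/b)^\gamma\big),
\]
where the diameter is intrinsic.
\end{cor}

\begin{proof}
Since $\kappa(s)\le Cw(s)/s$, the integral in \eqref{lip} is bounded. Two points can be joined by two flow lines and a path in $\Sigma_{s_2}$. As $|V|\le2$, the variation of $P$ along this route is at most $C\int_{s_1}^{s_2}\kappa+C\kappa(s_2)\diam\Sigma_{s_2}$.
\end{proof}

\subsection{Removable singularities}

\begin{thm}\label{removable}
Let $\iota:N\to U\setminus\{p\}$ be a proper HSL immersion, where $U$ is a neighborhood of $p$ in $M$ or $\C^n$.
\begin{itemize}
\item[(a)] If $n\ge3$ and $\lambda^n\Vol\{|A|\ge\lambda\}\to0$ as $\lambda\to\infty$, then after adding finitely many points to $N$, $\iota$ extends to a smooth proper HSL immersion into $U$.
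\item[(b)] If $n=2$ and $A\in L^2$, the same holds with a branched HSL immersion.
\end{itemize}
\end{thm}

\begin{proof}
In both cases $\lambda^n\Vol\{|A|\ge\lambda\}\to0$, so Lemma \ref{interior}(b) with $t=r/2$ shows that $r|\tA|\to0$ as $r\to0$. Hence $N_{0,b}$ is a $\frac14$-annulus for small regular $b$. Caps stay away from $p$, so it suffices to fill in each of the finitely many necks $D$.

Suppose first that $n=2$. By Lemma \ref{structure}, $\Length(\Sigma_s)$ is bounded and $|\nabla r|\ge\frac12$. So $D$ has finite area, and its Gauss curvature is integrable. The geodesic curvature of $\Sigma_s$ is at least $3/(4s)$. The Gauss--Bonnet formula on $D\cap\{s\le r\le b\}$ therefore gives $\Length(\Sigma_s)\le Cs$. This proves \eqref{area} for some $\Theta$, and $c(D)=0$ by \eqref{flux}.

Now let $n\ge2$, and decrease $b$ so that Theorem \ref{decay} applies. It gives $|\tA|\le Cr^{\gamma-1}$ on $D$. By Corollary \ref{oscillation}, $|P-P_0|\le Cr^\gamma$, where $P_0$ is the projection onto some $n$-plane $\Pi$. As $|z^\perp|\le r/4$, we have $|P_0z|\ge r/2$ for small $r$. So for small $s$, the map $P_0z$ is a proper local diffeomorphism from $D\cap\{r<s,\ |P_0z|<s/4\}$ to a punctured ball of $\Pi$, hence a finite covering. Its domain is connected, since each component meets the connected subset $D\cap\{r<s/4\}$. Let $m$ be the degree. Near $p$, then, $D$ is the graph of an $m$-valued map $f$ with
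\begin{equation}\label{graph}
|f|\le C|x|,\qquad|Df|\le C|x|^\gamma,\qquad|D^2f|\le C|x|^{\gamma-1}.
\end{equation}

(a) Here $m=1$, since the punctured ball is simply connected. Adding $p$ gives a Lagrangian graph of class $C^1\cap W^{2,2}$, for which the usual first variation formula is valid. Since $\alpha\in L^2$ and a point has zero capacity, $d^*\alpha=0$ holds weakly across $p$. So the graph is critical under Hamiltonian variations, and it is smooth by Theorem \ref{C1}.

(b) Parametrize the graph by a map $F(\zeta)$, where $x=\zeta^m$. By \eqref{graph}, $F\in C^{1,\gamma}$, and $|\zeta|^{2-2m}F^*h$ extends to a nondegenerate $C^{0,\gamma}$ metric. Such a metric has $C^{1,\gamma}$ isothermal coordinates \cite{Ch}, which are smooth where the metric is. So we may assume that $F\in C^{1,\gamma}$ is conformal, that $|DF|$ is comparable to $|\zeta|^{m-1}$, and that $|\tA||DF|\le C|\zeta|^{\gamma-1}$.

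To prove that $F$ is smooth we use a local Lagrangian angle, as in \cite[Section 3]{BOS}. Choose a $(2,0)$-form $\Omega$ near $p$ that has modulus one on unitary frames. The forms $\omega,\operatorname{Re}\Omega,\operatorname{Im}\Omega$ are an orthogonal frame, of equal constant lengths, for the parallel bundle of self-dual forms. Hence
\[
\bn\Omega=i\,b_0\otimes\Omega+b_1\otimes\omega,\qquad\bn\omega=\operatorname{Re}(b_2\otimes\Omega)
\]
for smooth one forms $b_j$, with $b_0$ real. Write $\Omega(e_1,e_2)=e^{i\theta}$ for oriented orthonormal tangent frames. Differentiating gives $d\theta=F^*b_0+\sum_j\hat A(e_j,\cdot,e_j)$. Thus $|D\theta|\le C|\zeta|^{\gamma-1}$, so $\theta$ is single valued and lies in $C^{0,\gamma}\cap W^{1,2}$. By \eqref{asym},
\[
\alpha=d\theta-F^*b_0+*\operatorname{Re}(e^{i\theta}F^*b_2).
\]
With $A^M$ the second fundamental form of $M\subset\R^K$, conformality gives
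\[
d{*\alpha}=0,\qquad\Delta F=\sum_j\big(\alpha(\partial_j)J\partial_jF+A^M(\partial_jF,\partial_jF)\big),
\]
where $*$ and $\Delta$ are Euclidean. Both equations hold weakly across $0$, again by capacity. Suppose $\theta\in C^{l,\gamma}$ and $F\in C^{l+1,\gamma}$. The first equation expresses $\Delta\theta$ as the divergence of a $C^{l,\gamma}$ field, so $\theta\in C^{l+1,\gamma}$. The second then gives $F\in C^{l+2,\gamma}$. By induction $F$ is smooth.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{The bound on total curvature}
Let $n\ge3$. We drop the index $k$ and allow constants to depend on $M,q,C_V,C_A$. Take $X$ from Proposition \ref{points} with $\epsilon=\epsilon_0/2$. Fix $p\in X$, and put $r=|\iota-p|$ and $v(s)=s^{-n}\Vol\{r\le s\}$.

Remove from $(0,1)$ the intervals $[|x-p|/2,\,2|x-p|]$ for $x\in X\setminus\{p\}$. When $r$ lies in the remaining set, $\dist(\iota,X)\ge r/2$, so $r|\tA|\le\epsilon_0$. Consider each remaining interval $(a',b')$ with $b'>4a'$. Choose a regular value $a\in(a',2a')$, or $a=0$ if $a'=0$. By the coarea formula, choose a regular value $b\in(b'/2,b')$ with $\Vol_{n-1}\{r=b\}\le Cb^{n-1}v(b')$. Then $N_{a,b}$ is an $\epsilon_0$-annulus. There are boundedly many such intervals $[a,b]$, and the rest of $(0,1]$ is covered by boundedly many dyadic intervals.

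Let $s\in(a,b)$ be regular. Corollary \ref{oscillation} gives $\Vol_{n-1}\{r=s\}\le Cs^{n-1}v(b')$. Since $\Vol\{|\tA|>\lambda\}\le C\lambda^{-n}$, we have $\int_E|\tA|\le C\Vol(E)^{1-1/n}$ for every measurable $E$. Integrating $\Delta(r^2/2)=n+\langle\iota-p,\operatorname{tr}\tA\rangle$ over $\{r\le s\}$ therefore gives
\[
v(s)\le Cv(b')+Cv(s)^{1-1/n},\qquad\text{so}\qquad v(s)\le C(1+v(b')).
\]
Also $v(1)\le C_V$, and $v(s)\le(s'/s)^nv(s')$ for $s<s'$. Descending from $s=1$ in boundedly many steps, we obtain $v\le C$ on $(0,1]$.

Theorem \ref{decay} and a dyadic sum now give $\int_{N_{a,b}}|\tA|^n\le C$. On the set where $p$ is a nearest point of $X$ we have $r|\tA|\le\epsilon_0$, so there each of the other dyadic intervals contributes at most $C$. Summing over $p\in X$ proves $\|\tA\|_{L^n}\le C$.

\subsection{The limit and the bubbles}\label{tree}
This subsection and the next apply to all $n\ge2$, given bounds on $\Vol(N_k)$ and $\|A_k\|_{L^n}$. We pass to subsequences freely, and assume that $\int|A_k|^n$ converges. Proposition \ref{ratio} with $R=1$ and $D=N_k$ gives $\Theta\ge\pi$ such that
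\begin{equation}\label{Theta}
\Vol(\iota_k^{-1}(B_s(p)))\le\Theta s^n\qquad\text{for all }p\in M,\ s>0.
\end{equation}
Let $X_k=\{x_k^1,\dots,x_k^\ell\}$ be given by Proposition \ref{points} with $\epsilon=\epsilon_0/2$. We may assume that $\ell$ is fixed and that each $x_k^i$ converges. Let $S$ be the set of limits.

We arrange the indices in a tree with root $0$. Set $p_k^0=0$, $\rho_k^0=1$ and $S^0=S$. The children of the root are the classes of indices $i$ having the same limit. For a class $I$, put
\[
p_k^I=x_k^{\min I},\qquad\rho_k^I=\diam\{x_k^i:i\in I\}.
\]
If $|I|=1$, then $I$ is a leaf and $\rho_k^I=0$. Otherwise we may assume that $(x_k^i-p_k^I)/\rho_k^I$ converges for each $i\in I$. The set $S^I$ of limits has at least two points, and the children of $I$ are the classes of indices having the same limit. The process ends after finitely many steps.

For $I\ne0$ with parent $I'$, put $R_k^I=\rho_k^{I'}$. By induction along the tree,
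\begin{equation}\label{separate}
\rho_k^I/R_k^I\to0,\qquad\liminf_{k\to\infty}|x_k^j-p_k^I|/R_k^I>0\quad\text{for }j\notin I .
\end{equation}
Two classes are nested or disjoint, so \eqref{separate} implies the last assertion of (ii).

Let $I$ be a vertex that is not a leaf. The immersions $(\iota_k-p_k^I)/\rho_k^I$ have locally bounded curvature over $\R^K\setminus S^I$, by the choice of $X_k$ and \eqref{separate}. By Lemma \ref{interior}(a), \eqref{Theta} and (G), they converge smoothly over this set. The limit is a proper HSL immersion with finite total curvature, into $M\setminus S$ if $I=0$ and into $\C^n\setminus S^I$ otherwise. Theorem \ref{removable} extends it across $S^I$ to a smooth proper immersion $\iota^I$ of a manifold $N^I$, possibly branched if $n=2$.

Set $\iota=\iota^0$ and $N=N^0$. Then $N$ is closed, since $\iota$ is proper. By \eqref{Theta} no volume concentrates at $S$, so $\Vol(N_k)\to\Vol(N)$. A Hausdorff limit of the images is connected, contains $\iota(N)$, and is contained in $\iota(N)\cup S$. So it equals $\iota(N)$ if $N\ne\emptyset$, and is a point otherwise. This proves (i).

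\subsection{The intermediate regions}
For $I\ne0$ and small $\delta>0$, define
\[
Z_k^I(\delta)=\{y\in N_k:\ \rho_k^I/\delta\le|\iota_k(y)-p_k^I|\le\delta R_k^I\}.
\]
These sets are disjoint for large $k$. Let $Z_k(\delta)$ be their union. Its complement consists of one piece $V_k^I(\delta)$ for each vertex $I$ that is not a leaf. In the coordinates rescaled at $I$, this piece lies over $B_{1/\delta}(0)$ (over all of $\R^K$ if $I=0$) with the closed $\delta$-balls about the centers of the children removed. Smooth convergence on these pieces gives
\begin{equation}\label{defect}
\lim_{k\to\infty}\int_{N_k}|A_k|^n-\sum_{I\text{ not a leaf}}\int_{N^I}|A^I|^n=\lim_{\delta\to0}\limsup_{k\to\infty}\int_{Z_k(\delta)}|A_k|^n ,
\end{equation}
where the sum includes the root.

Fix a small $\delta_1$ such that the spheres of radius $\delta_1$ about the points of $S^I$, and $\partial B_{1/\delta_1}(0)$, are transverse to $\iota^I$ for every $I$. This is possible by Sard's theorem. By the Morse lemma (trivially if $n=2$), we may also assume that the preimages of the small spheres are unions of standard $(n-1)$-spheres. For large $k$, the closure of $V_k^I(\delta_1)$ is then diffeomorphic to a fixed compact manifold $V^I$.

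By \eqref{separate}, $\dist(\iota_k,X_k)\ge\frac12|\iota_k-p_k^I|$ on $Z_k^I(\delta_1)$ if $\delta_1$ is small. So this set, without the preimage of $p_k^I$, is an $\epsilon_0$-annulus with radii
\[
a_k=\rho_k^I/\delta_1,\qquad b_k=\delta_1R_k^I .
\]
If $I$ is a leaf, $|\iota_k-p_k^I|^2$ is strictly convex on all of $Z_k^I(\delta_1)$, which is thus a union of discs. Otherwise $Z_k^I(\delta_1)$ consists of caps and necks. These last are the necks in Theorems \ref{main} and \ref{surfaces}. They correspond to the outer boundary components of $V^I$, so their number is independent of $k$. The outer boundary of each is one of the standard spheres above.

Thus $N_k$ is obtained from the fixed manifold $\bigsqcup V^I$, whose boundary components are standard spheres, by filling some of them with discs and gluing the others in pairs. There are finitely many patterns. The result is unchanged if a gluing map is composed with an orientation preserving diffeomorphism of $S^{n-1}$ that extends over the disc. Indeed, the extension may be taken to be the identity near the center, and so can be absorbed in a collar. These diffeomorphisms form a subgroup of finite index in $\operatorname{Diff}(S^{n-1})$, because the group $\Gamma_n$ of twisted spheres is finite for every $n$ \cite{Ce,KM,Ko}. So only finitely many diffeomorphism types occur among the $N_k$, which gives (iv).

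\subsection{End of the proof}
Let $n\ge3$ and $\delta\le\delta_1/4$. Theorem \ref{decay}, \eqref{Theta} and a dyadic sum give
\[
\int_{Z_k(\delta)}|\tA_k|^n\le C\delta^{n/2},
\]
with $C$ independent of $k$ and $\delta$. Together with \eqref{defect} this proves \eqref{identity}. For each neck $D_k$, smooth convergence at the parent scale gives $\diam\Sigma_{b_k}\le Cb_k$. By Corollary \ref{oscillation},
\begin{equation}\label{norot}
\limsup_{k\to\infty}\ \osc_{D_k\cap Z_k(\delta)}P\le C\delta^{1/2}.
\end{equation}
This is (iii), and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{surfaces}}\label{pfsurfaces}

\subsection{The curvature in the necks}
Let $n=2$. In view of section \ref{pfmain}, to prove \eqref{identity2} we must evaluate the right side of \eqref{defect}. By \eqref{compare} and \eqref{Theta} we may replace $A_k$ by $\tA_k$ there. Caps have zero flux, and so do the components belonging to leaves, by \eqref{flux}. By Theorem \ref{decay}, together they contribute at most $C\delta^{2\gamma}$.

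Let $D_k$ be one of the necks, and put $c_k=c(D_k)$ and $T_k=\log(b_k/a_k)\to\infty$. By \eqref{flux} we may assume that $c_k^2T_k$ has a finite limit. In particular $c_k\to0$. Let
\[
D_k'=D_k\cap\{a_kT_k^{1/\gamma}\le r\le b_kT_k^{-1/\gamma}\}.
\]
Theorem \ref{decay} and \eqref{Theta} give
\[
\int_{(D_k\setminus D_k')\cap Z_k(\delta)}|\tA_k|^2\le C(\delta^{2\gamma}+c_k^2\log T_k)=C\delta^{2\gamma}+o(1).
\]

On $D_k'$ we have $w_k\le2/T_k$. Take any $y_k\in D_k'$, and put $s_k=r(y_k)$ and $\mu_k=w_k(s_k)+|c_k|$. Then $s_k/\mu_k\le s_k^{1-\gamma}\to0$, and Theorem \ref{decay} gives \eqref{growth}. So Lemma \ref{blowup} applies to every subsequence, and alternative (b) holds because $D_k$ is a neck. It follows that $\Length(\Sigma_s)/(2\pi s)$ is uniformly close to an integer in $[1,\Theta/\pi]$ on $D_k'$. By continuity in $s$, and after passing to a subsequence, this integer is a constant. It is the number of sheets $m_D$. Uniformly on $D_k'$ we then have
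\[
\frac{\Length(\Sigma_s)}s\to2\pi m_D,\qquad|\nabla r|\to1,\qquad r|\tA_k|=\frac{|c_k|}{2\pi m_D}+o\big(|c_k|+T_k^{-1}\big).
\]
The range of $\log r$ on $D_k'$ has length $(1-o(1))T_k$. The coarea formula now gives
\[
\int_{D_k'}|\tA_k|^2=\frac{c_k^2T_k}{2\pi m_D}+o(1),
\]
and \eqref{identity2} follows.

\subsection{Tori that lose curvature}
We use rotationally invariant surfaces of the type studied in \cite{CLU}. Give $\mathbb{CP}^2$ holomorphic sectional curvature $4$, and let
\[
\iota(s,\phi)=[\,e^{i\psi}\sin u\cos\phi:e^{i\psi}\sin u\sin\phi:\cos u\,].
\]
Here $(u(s),\psi(s))$, with $0<u<\pi/2$, is a unit speed curve for the metric $du^2+\sin^2u\cos^2u\,d\psi^2$ of $\mathbb{CP}^1$. Write $u'=\cos\vartheta$, $\psi'=\sin\vartheta/(\sin u\cos u)$ and $x=\sin u$. A horizontal lift to $S^5$ shows that $\iota$ is Lagrangian, with metric $ds^2+x^2d\phi^2$ and
\[
\sigma_{111}=\vartheta'+(\cot u-\tan u)\sin\vartheta,\qquad\sigma_{122}=\cot u\sin\vartheta,\qquad\sigma_{112}=\sigma_{222}=0 .
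\]
For a constant $\lambda>0$, impose the equation
\[
\vartheta'+(2\cot u-\tan u)\sin\vartheta=2\lambda/x .
\]
Then $\alpha=2\lambda\,ds/x$ and $*\alpha=2\lambda\,d\phi$, so $\iota$ is HSL. The quantity $E=x^2(\cos u\sin\vartheta-\lambda)$ is conserved, and
\[
(x')^2=W(x):=1-x^2-(\lambda+E/x^2)^2,\qquad x''=\tfrac12\,dW/dx .
\]

Take $\lambda$ small and $E=e^{-1/\lambda^2}$. The function $W$ is strictly concave in the variable $\log x$, and also in the variable $x^2$. It is negative near $0$ and at $1$, and $\frac12\le W(\frac12)\le\max W\le1$. So it has two simple zeros $x_-<\frac12<x_+<1$, and $x_-^2$ is comparable to $E$. Hence $x$ oscillates periodically between them. Since $\sin\vartheta>0$, the pair $(u,\vartheta)$ is periodic too.

If a concave function $W$ vanishes at the ends of an interval of length $l$ and has maximum in $[\frac12,1]$, comparison with a tent function gives $l\le\int W^{-1/2}\le2\sqrt2\,l$. Therefore
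\[
\mathcal I=\int_{x_-}^{x_+}\frac{dx}{x\sqrt W}
\]
is comparable to $\lambda^{-2}$. Over one period, the area, the mean curvature and the increment $\Psi$ of $\psi$ satisfy
\[
\Vol=2\pi\int_{x_-}^{x_+}\frac{2x\,dx}{\sqrt W}\le4\sqrt2\,\pi,\qquad\int|H|^2=16\pi\lambda^2\mathcal I,\qquad\Psi\ge2\lambda\mathcal I .
\]
The increment $\Psi$ is continuous in $\lambda$ and tends to infinity as $\lambda\to0$. So it lies in $2\pi\mathbb Z$ along a sequence $\lambda_k\to0$. For these values we obtain HSL tori of bounded area, with $C^{-1}\le\int|H_k|^2\le C$. By the Gauss equation and Gauss--Bonnet, $\int|A_k|^2=\int|H_k|^2+2\Vol(N_k)$ is bounded.

Since $u$ is the distance to $o=[0:0:1]$, we have $|\iota_k-o|\,|H_k|\le C\lambda_k\to0$. This bound is invariant under dilation, so the limit and all bubbles are minimal. Hence $\int_{N_k\setminus Z_k(\delta)}|H_k|^2\to0$ for each $\delta$. As $|H|^2\le2|A|^2$, the right side of \eqref{defect} is at least $\frac12\liminf\int|H_k|^2>0$. Theorem \ref{surfaces} is proved. \qed

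\section{Proof of Theorem \ref{volume}}\label{pfvolume}

Suppose that $\|A_k\|_{L^n}\le C_A$ and $\Vol(N_k)\to\infty$. Put $t=1/(200C_0)$. Where $48t|\tA_k|\ge1$ we have $|\tA_k|\le2|A_k|$. So Proposition \ref{ratio}, with $s=R=t$ and $D=\cB_t(y)$, gives
\begin{equation}\label{ballvol}
\Vol(\cB_t(y))\le C(M,C_A)\qquad\text{for all }y\in N_k .
\end{equation}

We claim that the intrinsic diameter of $N_k$ tends to infinity. Let $s=t/8$, and let $Y_k$ be a maximal $2s$-separated subset of $N_k$. By \eqref{ballvol}, its cardinality tends to infinity. The balls $\cB_s(y)$, $y\in Y_k$, are disjoint. By Lemma \ref{interior}(b), all but boundedly many of them have $|\tA_k|\le2/s$ on $\cB_{s/2}(y)$, and so have volume at least $s^n/C$. Join two points of $Y_k$ when their distance is at most $5s$. By \eqref{ballvol}, this connected graph has bounded degree, so its diameter tends to infinity. That diameter is at most $1+\diam(N_k)/s$, which proves the claim.

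So $N_k$ contains $j_k$ disjoint balls of radius $j_k$, for some $j_k\to\infty$. One of them, say $\cB_{j_k}(y_k)$, has $\int|A_k|^n\le C_A^n/j_k$. By Lemma \ref{interior}(b), $|\tA_k|\le1/t$ on $\cB_{j_k-1}(y_k)$ for large $k$, and Lemma \ref{interior}(a) bounds all derivatives on $\cB_{j_k-2}(y_k)$. As in (P), the pointed Cheeger--Gromov and Arzel\`a--Ascoli theorems give a limit at $y_k$. It is a complete connected Lagrangian immersion into $M$ with $A=0$. By hypothesis its domain is compact. The embeddings $\phi_k$ are then onto for large $k$, since $N_k$ is connected. So the volumes are bounded along the subsequence, a contradiction. \qed

\end{document}
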